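\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\hO}{\widehat{O}}
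\newcommand{\hL}{\widehat{L}}
\newcommand{\hPsi}{\widehat{\Psi}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\LG}{\mathbf{LG}}
\newcommand{\IGr}{\mathbf{IGr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\title{Hyperplane sections of $\Gr(3,9)$ and $\Gr(4,8)$\\ and derived categories of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the derived category of every smooth hyperplane section of $\Gr(3,9)$ consists of $74$ exceptional objects and the derived category of a genus $2$ curve, as predicted by Bernardara, Fatighenti and Manivel. The curve is the one which invariant theory attaches to the trivector defining the section. This is one case of a theorem on Fano varieties of dimension $2m$ and index $m$, which also applies to $\Gr(4,8)$, $\LG(4,8)$, $\IGr(3,8)$ and the Cayley Grassmannian. The main tool is a criterion which recognizes the derived category of a curve from its Serre functor and finitely many point objects.
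\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We work over the complex numbers. A general trivector $v \in \bigwedge^3 \bC^9$ determines a genus $2$ curve $C_v$, whose Jacobian is the singular locus of the Coble cubic of $v$ \cite{gsw,rs}. It also determines a hyperplane section $X_v \subset \Gr(3,9)$, which is a Fano variety of dimension $17$. Bernardara, Fatighenti and Manivel \cite{bfm} observed that the middle cohomology of $X_v$ has the Hodge numbers of a genus $2$ curve. On numerical grounds, they predicted that $\Db(X_v)$ is generated by $74$ exceptional objects and the derived category of such a curve. In this article we prove that
\[
\Db(X_v) = \langle \Db(C_v), E_1, \dots, E_{74} \rangle
\]
whenever $X_v$ is smooth. We prove the analogous statements for $\Gr(4,8)$ and for the Lagrangian Grassmannian $\LG(4,8)$, where the curves are the plane quartics attached to alternating $4$-forms in $8$ variables.

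Decompositions of this shape are known for intersections of two quadrics, by Bondal and Orlov \cite{bo}, and for the prime Fano threefolds of degrees $12$, $16$ and $18$, by Kuznetsov \cite{kuzhyp}. In those cases one has a curve and a family of vector bundles from the outset. For hyperplane sections of $\Gr(k,n)$ with $k$ and $n$ coprime, Kuznetsov \cite{kuzcy} showed that the nontrivial part of the derived category is Calabi--Yau. For $\Gr(3,9)$ his argument is obstructed by a residual category of three exceptional objects \cite{ks}.

Our approach is to build the curve out of this obstruction. The residual objects give finitely many objects on the hyperplane section which behave like points of a curve, and modulo these the category is Calabi--Yau of dimension $1$. We show that the center of the quotient category is the coordinate ring of an affine curve, and that the quotient is the derived category of that curve. No family of bundles is needed in advance. Nor do we need an Abelian heart, as one would in order to apply the classification of Reiten and Van den Bergh \cite{rvdb}.

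Here is an outline. In \S\ref{sec:background} we collect what we need about residual categories and Hochschild homology, and in \S\ref{sec:warmup} we describe the method for a category which is already known to come from a curve. The recognition criterion is Theorem~\ref{thm:recognition}, which occupies \S\ref{sec:recognition}.

In \S\ref{sec:sections} we prove the main result, Theorem~\ref{thm:main}. It applies to any Fano variety of dimension $2m$ and index $m$ which has a Lefschetz collection with a nonzero, completely orthogonal residual category. It decomposes the derived category of every smooth hyperplane section into a curve and exceptional objects, and it gives a canonical divisor of the curve. In \S\ref{sec:examples} we apply it to five varieties (Theorem~\ref{thm:examples}). This requires the conjectures of Fonarev and of Kuznetsov--Smirnov for $\Gr(4,8)$, which we verify. Finally, Theorem~\ref{thm:vinberg} identifies the curves in the three cases that come from Vinberg $\theta$-representations.

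\subsection*{Notation and conventions}

\begin{compactitem}
\item Categories are idempotent complete pretriangulated dg categories over $\bC$, and quotients are idempotent completed. Functors, and morphisms between them, are understood at the level of bimodules (Fourier--Mukai kernels). Tensor products are derived.
\item We write $\sS$ for a Serre functor and $\bL_\cA$ for the left mutation through an admissible subcategory $\cA$. Thus $\bL_\cA$ kills $\cA$ and is the identity on $\cA^\perp$, and $\sS^{-1}_{\cA^\perp} = \bL_\cA \circ \sS^{-1}$.
\item Hochschild homology is indexed so that $\HH_i(X) = \bigoplus_{p-q=i} H^q(X, \Omega^p)$.
\item Curves may be disconnected unless we say otherwise.
\end{compactitem}

\section{Background} \label{sec:background}

\subsection{Residual categories} \label{ss:residual}

Let $Y$ be a smooth connected projective variety of dimension $2m \ge 4$, with a very ample line bundle $\cO(1)$ such that $\omega_Y \cong \cO(-m)$. We say that $Y$ {\bf satisfies $(\star)$} if there is a semiorthogonal decomposition
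\[
\Db(Y) = \langle \cR, \cA, \cA(1), \dots, \cA(m-1) \rangle
\]
in which $\cA$ is generated by an exceptional collection, of length $\ell$ say, and $\cR$ is generated by a nonempty completely orthogonal exceptional collection. The category $\cR$ is the {\bf residual category}.

By \cite[Theorem 2.8]{ks}, the functor $\tau = \bL_\cA(- \otimes \cO(1))$ is an autoequivalence of $\cR$, and $\tau^m \cong \sS_\cR^{-1}[2m]$. This holds for any residual category. Under $(\star)$ the functor $\sS_\cR$ fixes every object, so $\tau$ permutes the generators up to shift, in orbits whose lengths $r_1, \dots, r_k$ divide $m$. After shifting, we can label the generators $Q_{\alpha,j}$, with $1 \le \alpha \le k$ and $j \in \bZ/r_\alpha$, so that
\begin{equation} \label{eqn:tau}
\tau Q_{\alpha,j} \cong Q_{\alpha,j+1}[2].
\end{equation}

\subsection{Hochschild homology}

We will use the following facts.
\begin{compactenum}[(H1)]
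\item A quotient $\cK \to \cK/\cT$ gives a long exact sequence in Hochschild homology, naturally in the pair $(\cK,\cT)$ \cite{kellerloc}.

\item Let $\cK$ be smooth, with inverse dualizing bimodule $\cK^!$. If $\cK$ is also proper, then $\cK^!$ is the kernel of $\sS^{-1}$. A morphism $\sigma \colon \cK^![1] \to \cK$ is the same as a class in $\HH_1(\cK)$. If it is an isomorphism, then $z \mapsto z \cap \sigma$ is an isomorphism $\HH^i(\cK) \to \HH_{1-i}(\cK)$. A quotient $\cD$ of $\cK$ is smooth, $\cD^!$ is induced from $\cK^!$, and the induced morphism $\cD^![1] \to \cD$ corresponds to the image of $\sigma$ in $\HH_1(\cD)$. See \cite[\S 3]{kellercy} and \cite{bd}.

\item For smooth and proper $\cK$, the Euler form extends to a nondegenerate pairing on $\HH_0(\cK)$ \cite{shklyarov}. For smooth projective varieties, the action of a Fourier--Mukai functor on Hochschild homology agrees with its action on cohomology \cite[Theorem 1.2]{ms}.

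\item For a commutative $\bC$-algebra $R$, an $R$-linear structure on $\cD$ is the same as a map of $E_2$-algebras from $R$ to the Hochschild cochain complex of $\cD$ \cite[\S 5.3]{lurie}. If $\HH^i(\cD) = 0$ for $i<0$, the connective cover of this complex is $\HH^0(\cD)$. In that case every homomorphism $R \to \HH^0(\cD)$ comes from an $R$-linear structure.

\item Let $B$ be a dg algebra over $R$ which is perfect with full support as an $R$-module, and suppose that $B \otimes_R B^\op \to \REnd_R(B)$ is an isomorphism. Then $\Perf(B)$ is determined by a class in $H^1_{\text{\'et}}(R,\bZ) \times H^2_{\text{\'et}}(R,\mathbf{G}_m)$ \cite{toenaz}. If $\Spec R$ is a smooth curve over $\bC$, these groups vanish, so $\Perf(B) \simeq \Perf(R)$ as $R$-linear categories.
\end{compactenum}

\section{Warmup: A curve with a 1-form} \label{sec:warmup}

Let $C$ be a smooth connected projective curve of genus at least $2$. Let $\omega \neq 0$ be a regular $1$-form with zeros $p_1, \dots, p_k$. Multiplication by $\omega$ is a morphism $\sS^{-1}[1] \to \id$ of endofunctors of $\Db(C)$. Its cone takes values in the subcategory generated by the sheaves $\cO_{p_\alpha}$.

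The quotient by this subcategory is $\Perf(R)$, where $\Spec R = C \setminus \{p_1, \dots, p_k\}$, and we recover $R$ as its $\HH^0$. The completed local rings at the $p_\alpha$ are Koszul dual to the algebras $\Ext^*(\cO_{p_\alpha}, \cO_{p_\alpha})$. So the category knows $R$ as a subring of a product of fields of Laurent series. As in the Krichever correspondence \cite{mumford}, this determines $C$.

Each of these steps makes sense for an abstract category. What has to be proved is that the resulting ring is regular, and that the category is no larger than the derived category of the resulting curve. We do this next.

\section{Recognizing the derived category of a curve} \label{sec:recognition}

Let $\cK$ be an admissible subcategory of $\Db(X)$, where $X$ is smooth and projective. Let $P_1, \dots, P_k$ be objects of $\cK$, with $k \ge 1$, and let $\cT$ be the thick subcategory they generate. We consider three conditions.
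\begin{compactenum}[(i)]
\item $\Ext^*(P_\alpha, P_\alpha) = \bC \oplus \bC[-1]$, and $\Ext^*(P_\alpha,P_\beta) = 0$ for $\alpha \ne \beta$.
\item There is a morphism $\sigma \colon \sS_\cK^{-1}[1] \to \id$ whose cone takes values in $\cT$.
\item $\HH_i(\cK) = 0$ for $i \ge 2$, and $\HH_0(\cK)$ is spanned by classes of objects.
\end{compactenum}

\begin{theorem} \label{thm:recognition}
Assume {\rm (i)--(iii)}. Then $\cK \simeq \Db(C) \times \cK'$, where $C$ is a smooth projective curve and $\cK'$ is a category, possibly zero, with Serre functor $[1]$. The $P_\alpha$ correspond to shifts of the skyscraper sheaves of distinct points $p_\alpha \in C$. On $\Db(C)$, the morphism $\sigma$ is given by a $1$-form all of whose zeros are among the $p_\alpha$.
\end{theorem}

The proof takes up the rest of this section. Condition (iii) is not used before \S\ref{ss:regular}, and this will matter in \S\ref{sec:sections}.

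\subsection{Laurent expansions}

Put $\cD = \cK/\cT$, $\hO = \prod_\alpha \bC[[t_\alpha]]$ and $\hL = \prod_\alpha \bC((t_\alpha))$. Let $\bk_\alpha$ be the residue fields of $\hO$.

\begin{lemma} \label{lem:psi}
There is a functor $\Psi \colon \cK \to \Perf(\hO)$ with $\Psi P_\alpha = \bk_\alpha$ such that:
\begin{compactenum}[\rm (a)]
\item $\RHom(F,G) \to \RHom(\Psi F, \Psi G)$ is an isomorphism if $F$ or $G$ lies in $\cT$;
\item the induced functor $\hPsi \colon \cD \to \Perf(\hL)$ has endomorphism ring $\hL$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $P = \bigoplus P_\alpha$ and $\bk = \bigoplus \bk_\alpha$. The dg algebra $E = \REnd(P)$ is formal, since higher products of degree $1$ classes land in degree $2$. Hence $E \cong \REnd_{\hO}(\bk)$. By Koszul duality, $\RHom_{\hO}(\bk,-)$ identifies $\Perf(\hO)$ with the dg $E$-modules of finite-dimensional total cohomology. Define $\Psi$ by $\RHom(\bk, \Psi F) = \RHom(P,F)$. Then $\Psi P_\alpha = \bk_\alpha$, and (a) holds for $F \in \cT$.

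In particular, $\cT$ is the category of torsion complexes in $\Perf(\hO)$, whose Serre functor is $[1]$. By (ii), $\sS_\cK^{-1}$ preserves $\cT$, so $\sS_\cK P_\alpha \cong P_\alpha[1]$. Therefore the composition pairing
\[
\Ext^i(F,P_\alpha) \times \Ext^{1-i}(P_\alpha,F) \to \Ext^1(P_\alpha,P_\alpha)
\]
is perfect. So is the corresponding pairing for $\Psi F$ and $\bk_\alpha$, and (a) follows for $G \in \cT$.

Since $\cK$ is smooth and proper, $\Psi$ is a perfect bimodule, and $\REnd(\Psi)$ is a perfect complex over $\hO$ whose formation commutes with base change. Its fiber at $t_\alpha = 0$ is the endomorphism complex of the functor $\RHom(P_\alpha,-)[1]$, so it has cohomology $\bC \oplus \bC[-1]$. Thus $\REnd(\Psi)$ is a complex $\hO \to \hO$ in degrees $0$ and $1$. The identity is a nonzero class on each factor, so the differential vanishes. This gives (b).
\end{proof}

Let $V$ be a finitely generated $\hL$-module. We call a $\bC$-linear map $U \to V$ {\bf Fredholm} if $U \to V/\Lambda$ has finite-dimensional kernel and cokernel for one, and hence every, $\hO$-lattice $\Lambda \subset V$.

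\begin{lemma} \label{lem:fredholm}
Let $x \in \hL$ have a pole in every factor. Let $U$ be a $\bC[x]$-module with a $\bC[x]$-linear Fredholm map to $V$. Then $U$ is finitely generated, and $U \otimes_{\bC[x]} \bC((x^{-1})) \cong V$.
\end{lemma}

\begin{proof}
The preimages $U_n$ of $x^n\Lambda$ are finite-dimensional and exhaust $U$. For $n \gg 0$ the map $U_n/U_{n-1} \to x^n\Lambda/x^{n-1}\Lambda$ is bijective. So $U$ is finitely generated of rank $\dim_\bC \Lambda/x^{-1}\Lambda$, which is the dimension of $V$ over $\bC((x^{-1}))$. The span $V'$ of the image over this field is all of $V$, because $V/(V'+\Lambda)$ is finite-dimensional over $\bC$.
\end{proof}

Let $\rho \colon \HH_1(\cD) \to \Omega^1_{\hL/\bC} \to \hL\,dt$ be the map induced by $\hPsi$.

\begin{lemma} \label{lem:square}
\begin{compactenum}[\rm (a)]
\item The functor $\cK \to \cD \times_{\Perf(\hL)} \Perf(\hO)$ is fully faithful. For $F,G \in \cK$, the map $\Ext^*_\cD(F,G) \to \Ext^*(\hPsi F, \hPsi G)$ is Fredholm.
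\item We have $\HH_0(\cT) = \hL\,dt/\hO\,dt$, with $[P_\alpha] = \pm dt_\alpha/t_\alpha$. The boundary map $\HH_1(\cD) \to \HH_0(\cT)$ is the polar part of $\rho$. The map $\rho$ is Fredholm, and $\HH_i(\cD) = \HH_i(\cK)$ for $i \ge 2$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) The fiber of $\RHom_\cK(F,G) \to \RHom_\cD(F,G)$ is $\RHom(P,G) \otimes_E \RHom(F,P)$. The same formula holds for the quotient $\Perf(\hO) \to \Perf(\hL)$. Lemma~\ref{lem:psi}(a) identifies the two fibers, which proves full faithfulness. We obtain a triangle
\[
\RHom_\cK(F,G) \to \RHom_\cD(F,G) \to \RHom(\Psi F,\Psi G) \otimes_{\hO} \hL/\hO .
\]
The first term has finite-dimensional cohomology, and the torsion of $\Ext^*(\Psi F,\Psi G)$ is finite-dimensional. The Fredholm property follows.

(b) Apply (H1) to $\bC[t] \to \bC[t,t^{-1}]$, once for each $\alpha$. This computes $\HH_0(\cT)$ and shows that $\HH_i(\cT) = 0$ for $i \ge 1$. The class of $\bk_\alpha$ is the boundary of the class $dt_\alpha/t_\alpha$ of the unit $t_\alpha$. The module $\Omega^1_{\bC[[t]]/\bC[t]}$ is $t$-divisible, so every element of $\Omega^1_{\bC((t))/\bC}$ is the sum of an element of $\bC[t,t^{-1}]\,dt$ and an element coming from $\bC[[t]]$. Hence the boundary map $\HH_1(\hL) \to \HH_0(\cT)$ is the polar part. Now use the naturality of (H1) for $\Psi$, and the finiteness of $\dim \HH_*(\cK)$.
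\end{proof}

\subsection{The curve}

Let $Z = \HH^0(\cD)$. By Lemma~\ref{lem:psi}(b), an element $z \in Z$ acts on the functor $\hPsi$ by a scalar $\bar z \in \hL$. Consequently the maps induced by $\hPsi$ on $\Ext$ groups and on Hochschild homology are $Z$-linear. Let $\bar Z \subset \hL$ be the image of $Z$.

\begin{proposition} \label{prop:curve}
Assume {\rm (i)} and {\rm (ii)}. After shifting the $P_\alpha$, there is a smooth projective curve $C$ with distinct points $p_1, \dots, p_k$, at least one on each component, such that:
\begin{compactenum}[\rm (a)]
\item The ring $Z$ is finitely generated, $Z \to \bar Z$ has finite-dimensional kernel, and each $\Ext^*_\cD(F,G)$ is a finite $Z$-module. The normalization of $\bar Z$ is $R = \cO(C \setminus \{p_1,\dots,p_k\})$, and $\hO$ is the product of the completed local rings at the $p_\alpha$.
\item The functor $\hPsi$ factors as $\cD \to \Perf(L) \to \Perf(\hL)$, where $L$ is the ring of rational functions on $C$ and the second functor is base change.
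\item There is a functor $\Theta \colon \cK \to \Db(C)$ such that the regular $1$-form $\omega = \Theta_*\sigma \in \HH_1(C)$ is nonzero on every component, and $\rho(\HH_1(\cD)) = \bar Z \omega$.
\end{compactenum}
\end{proposition}

\begin{proof}
By (ii) and (H2), $\sigma$ induces an isomorphism $\cD^![1] \to \cD$. So $\HH_1(\cD)$ is the free $Z$-module on $\sigma$, and $\rho(z \cap \sigma) = \bar z\rho(\sigma)$. Since $\rho$ is Fredholm, every component of $\rho(\sigma)$ is nonzero and $Z \to \hL$ is Fredholm. We may therefore choose $x \in Z$ such that $\bar x$ has a pole in every factor.

By Lemma~\ref{lem:fredholm}, $Z$ and all $\Ext^*_\cD(F,G)$ are finite over $\bC[x]$. Moreover $L = Z \otimes_{\bC[x]} \bC(x)$ satisfies $L \otimes_{\bC(x)} \bC((x^{-1})) = \hL$. Hence $L$ is the ring of rational functions on a smooth projective curve $C$, and the factors of $\hL$ are its completions at the poles $p_\alpha$ of $x$. This proves (a).

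Let $\cD_L$ be the quotient of $\cD$ obtained by inverting the nonzero polynomials in $x$. Its $\Ext$ groups are those of $\cD$ tensored with $\bC(x)$, and $\hPsi$ factors through it. Let $G$ be a generator of $\cK$. By Lemma~\ref{lem:fredholm},
\[
\Ext^*_{\cD_L}(G,G) \otimes_L \hL = \Ext^*(\hPsi G, \hPsi G),
\]
and $\hPsi G$ is nonzero in each factor by Lemma~\ref{lem:psi}(b). So $\Ext^*_{\cD_L}(G,G)$ is central simple over each factor of $L$. By Tsen's theorem it is a matrix algebra there, and any grading of a matrix algebra comes from a grading of its simple module. A rank $1$ idempotent of degree $0$ now gives a generator of $\cD_L$ with $\Ext$ algebra $L$. Thus $\cD_L \simeq \Perf(L)$. The image of this generator under $\hPsi$ is one-dimensional in each factor, and after shifting the $P_\alpha$ it is $\hL$. This proves (b).

The composite $\Db(X) \to \cK \to \Perf(L)$ is given by a perfect complex on $X \times \Spec L$ \cite{toenmorita}. Extend it to a bounded coherent complex on $X \times C$, and let $\Theta$ be the resulting functor on $\cK$. The Laurent expansions of $\Theta_*\sigma$ at the $p_\alpha$ are the components of $\rho(\sigma)$, which proves (c).
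\end{proof}

\subsection{Regularity of the center} \label{ss:regular}

From now on we also assume (iii). For $G \in \cK$, let $\chi_G$ be the Euler characteristic of its image in $\Perf(L)$. It is a locally constant function on $C$, with value $-\chi(P_\alpha,G)$ at $p_\alpha$.

\begin{proposition} \label{prop:normal}
There is a generator $G$ of $\cK$ for which $\chi_G$ vanishes nowhere. Furthermore, $\bar Z = R$, and $\omega$ has no zeros on $\Spec R$.
\end{proposition}

\begin{proof}
Suppose that $[P_\alpha] = 0$ in $\HH_0(\cK)$. By Lemma~\ref{lem:square}(b), some form in $\bar Z\omega$ then has a simple pole at $p_\alpha$ and is regular at the other $p_\beta$. It is also regular on $\Spec R$, which contradicts the residue theorem. So $[P_\alpha] \ne 0$. By (iii) and (H3), some object has nonzero Euler pairing with $P_\alpha$. We obtain $G$ by adding suitable numbers of copies of such objects to a generator.

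For $z \in Z$, the action of $z$ on $G$ defines a functor $\Perf(\bC[s]) \to \cD$. The image $h \in \HH_1(\cD)$ of $ds$ satisfies $\rho(h) = \chi_G\, d\bar z$. Hence the rational vector field $\partial \colon f \mapsto \chi_G\, df/\omega$ preserves $\bar Z$. By Seidenberg's theorem \cite{seidenberg}, it preserves the normalization $R$. Since $\omega$ is regular, it follows that $\omega$ and $\partial$ are both regular and nowhere zero on $\Spec R$.

The conductor $\{f \in R : fR \subset \bar Z\}$ is an ideal of finite codimension in $R$, and it is stable under $\partial$. A nowhere vanishing vector field lowers positive orders of vanishing, so the conductor is the unit ideal.
\end{proof}

The kernel of $Z \to R$ has finite length. So $Z = Z_1 \times Z_2$, where $Z_2$ is Artinian and maps to zero in $R$, and $Z_1 \to R$ is surjective with nilpotent kernel. Let $\cD = \cD_1 \times \cK'$ be the corresponding decomposition. The next proof uses the classical test for separability of a Frobenius algebra by means of its Casimir element \cite{higman}.

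\begin{proposition} \label{prop:azumaya}
There is an equivalence $\cD_1 \simeq \Perf(R)$. After shifting the $P_\alpha$, it identifies $\hPsi$ with base change along $R \subset \hL$.
\end{proposition}

\begin{proof}
Since $R$ is smooth, $Z_1 \to R$ has a section. For $i<0$ we have $\HH^i(\cD) = \HH_{1-i}(\cD) = 0$, by (iii) and Lemma~\ref{lem:square}(b). So (H4) makes $\cD_1$ an $R$-linear category. Let $G$ be as in Proposition~\ref{prop:normal}, and put $B = \REnd_{\cD_1}(G)$. Then $\cD_1 = \Perf(B)$, and $B$ is a dg $R$-algebra which is perfect over $R$ and smooth over $\bC$.

{\it Step 1: $B^\vee = \RHom_R(B,R)$ is isomorphic to $B$ as a module over $B^e = B \otimes_\bC B^\op$.}
Let $R^e = R \otimes_\bC R$. We have $\RHom_{R^e}(R,R^e) \cong R[-1]$, since $\omega$ trivializes $\Omega^1_R$. Using the outer bimodule structure to form $\RHom$, we get isomorphisms for the inner bimodule structure
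\begin{align*}
B^\vee \otimes_B B^! &\cong \RHom_{B^e}(B, B \otimes_\bC B^\vee)\\
&\cong \RHom_{B \otimes_R B^\op}\bigl(B, \RHom_{R^e}(R, B \otimes_\bC B^\vee)\bigr)\\
&\cong \RHom_{B \otimes_R B^\op}(B, \REnd_R(B))[-1] \cong B[-1].
\end{align*}
As $B^![1] \cong B$, the claim follows.

Let $\tr \colon B \to R$ be the image of $1$ in $B^\vee$. The map
\[
B \otimes_R B \to \REnd_R(B), \qquad a \otimes a' \mapsto \bigl(b \mapsto a \tr(a'b)\bigr)
\]
is an isomorphism. Let $c \in H^0(B \otimes_R B)$ correspond to the identity, and let $e \in H^0(B)$ be its image under multiplication. For every cohomology class $a$ of $B$, or of a base change of $B$, we have $ac = ca$, because both sides correspond to left multiplication by $a$. In particular, $e$ is central in $H^*(B)$.

{\it Step 2: $e$ is invertible.}
We have $H^*(B) \otimes_R L = \End^*_L(W)$, where the graded module $W$ has Euler characteristic $\chi_G$. By Step 1, $\tr$ kills graded commutators in this algebra. So it equals $u \str$ for some $u \in L^\times$, where $\str$ is the supertrace. In terms of matrix units, $c = u^{-1}\sum_{p,q} (-1)^{|q|} e_{pq} \otimes e_{qp}$ over $L$. Hence $e$ becomes the scalar $\chi_G/u$.

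We claim that $u \in R^\times$. First, $u\chi_G = \tr(1) \in R$, so $u \in R$. Next, the order $\Lambda = H^*(B)/\text{torsion}$ is self-dual for the form $u\str(ab)$. Supertraces of elements of $\Lambda$ lie in $R$, since $R$ is normal. So $u^{-1} \in \Lambda$, and therefore $u^{-1} \in R$.

The degree $0$ center of $H^*(B)$ is a finite $R$-algebra which maps onto $R$ with kernel of finite length. An idempotent in this kernel splits off a direct factor of $\cD_1$. It therefore gives an idempotent in the kernel of $Z_1 \to R$, and must be zero. So the kernel is nilpotent. Since $e$ maps to a unit of $R$, it is a unit.

{\it Step 3: the fibers of $B$ are matrix algebras.}
Let $H$ be the cohomology algebra of the fiber of $B$ at a closed or generic point of $\Spec R$. Write $c = \sum a_i \otimes a^i$ in $H \otimes H$. Then $e^{-1}c$ is a separability idempotent, so $H$ is semisimple. Its center and its graded center therefore lie in degree $0$ and coincide, because homogeneous elements of nonzero degree are nilpotent.

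Let $\Pi$ be the image of $c$ under the action map $B \otimes_R B^\op \to \REnd_R(B)$. On $H$ it is given by $\Pi(b) = \sum (-1)^{|a^i||b|} a_i b a^i$. The identity $ac = ca$ shows that $\Pi$ takes values in the graded center, on which it acts as multiplication by $e$. So $e^{-1}\Pi$ projects $H$ onto its center, and its supertrace on $H$ is the dimension of the center. On the other hand, the supertrace of $e^{-1}\Pi$ on the perfect complex $B$ is an element of $R$, and it equals $1$ at the generic points. Hence every $H$ is a graded matrix algebra.

It follows that $B \otimes_R B^\op \to \REnd_R(B)$ is an isomorphism, and (H5) gives $\cD_1 \simeq \Perf(R)$. By Lemma~\ref{lem:fredholm}, the object $\hPsi(R)$ has $\Ext$ algebra $\hL$, so after shifting it is $\hL$. The induced map on endomorphisms is the inclusion $R \subset \hL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
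The functor $\hPsi$ vanishes on $\cK'$. By Proposition~\ref{prop:azumaya} and formal gluing for perfect complexes \cite[\S 5]{bhatt},
\[
\cD \times_{\Perf(\hL)} \Perf(\hO) \simeq \bigl(\Perf(R) \times_{\Perf(\hL)} \Perf(\hO)\bigr) \times \cK' \simeq \Db(C) \times \cK'.
\]
Lemma~\ref{lem:square}(a) embeds $\cK$ in this category as a thick subcategory. The image contains the sheaves $\cO_{p_\alpha}$ and generates the quotient by them, so it is everything. On $\Db(C)$, a morphism $\sS^{-1}[1] \to \id$ is a section of $\omega_C$. The remaining assertions follow because the cone of $\sigma$ takes values in $\cT$.
\end{proof}

\section{Hyperplane sections} \label{sec:sections}

\begin{theorem} \label{thm:main}
Suppose that $Y$ satisfies $(\star)$, and let $\ell$ and $r_1, \dots, r_k$ be as in \S\ref{ss:residual}. For every smooth $X \in |\cO(1)|$ there is a semiorthogonal decomposition
\[
\Db(X) = \langle \Db(C), E_1, \dots, E_N \rangle, \qquad N = (m-1)\ell + \sum_\alpha (r_\alpha - 1),
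\]
where the $E_i$ are exceptional and $C$ is a smooth connected projective curve. Furthermore:
\begin{compactenum}[\rm (a)]
\item There are distinct points $p_\alpha \in C$ such that $\sum_\alpha (m/r_\alpha - 1)p_\alpha$ is a canonical divisor.
\item $k = b_{2m}(Y) - \ell + 2$.
\item If $H^*(Y,\bZ)$ is torsion-free, then the intermediate Jacobian of $X$ is isomorphic to $\Jac(C)$ as a principally polarized Abelian variety.
\end{compactenum}
\end{theorem}

We first check conditions (i) and (ii) of \S\ref{sec:recognition}. Hodge theory will then give (iii) and rule out extra factors.

\subsection{The point objects}

Let $i \colon X \to Y$ be the inclusion. For $F, G \in \Db(Y)$ there is a triangle
\begin{equation} \label{eqn:restriction}
\RHom(F(1),G) \to \RHom(F,G) \to \RHom(i^*F,i^*G).
\end{equation}
It shows that $i^*$ is fully faithful on $\cA$, and that $i^*\cA, \dots, i^*\cA(m-2)$ are semiorthogonal. It also shows that the objects $S_{\alpha,j} = i^*Q_{\alpha,j}$ lie in
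\[
\cB = \langle i^*\cA, \dots, i^*\cA(m-2) \rangle^\perp \subset \Db(X).
\]
For $Q, Q' \in \cR$ we have $\RHom(Q(1),Q') = \RHom(\tau Q, Q')$. So by \eqref{eqn:tau} and \eqref{eqn:restriction}, the only nonzero $\Ext$ groups among the $S_{\alpha,j}$ are
\begin{equation} \label{eqn:tube}
\Hom(S_{\alpha,j}, S_{\alpha,j}) = \bC, \qquad \Ext^1(S_{\alpha,j}, S_{\alpha,j+1}) = \bC.
\end{equation}

Let $\sO = \bL_{i^*\cA}(- \otimes \cO(1))[-2]$. This is a shift of Kuznetsov's rotation functor, and it preserves $\cB$. The next lemma follows the method of \cite{kuzcy,kp}.

\begin{lemma} \label{lem:rotation}
On $\cB$ we have $\sO^{m-1} \cong \sS_\cB^{-1}[1]$ and $\sO S_{\alpha,j} \cong S_{\alpha,j+1}$. There is a morphism $\sO \to \id$ which gives, for $F \in \cB$, a triangle
\[
\sO F \to F \to \bigoplus_{\alpha,j} \RHom(F,S_{\alpha,j})^* \otimes S_{\alpha,j}.
\]
\end{lemma}

\begin{proof}
The first isomorphism holds because both sides are the left mutation through the category $\langle i^*\cA, \dots, i^*\cA(m-2) \rangle$ applied to $- \otimes \cO(m-1)[2-2m]$. On $\langle \cR, \cA \rangle$ we have $\bL_{i^*\cA} \circ i^* = i^* \circ \bL_\cA$. This category contains $Q_{\alpha,j}(1)$, so the second isomorphism follows from \eqref{eqn:tau}.

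Now take the triangle of Fourier--Mukai functors $i^*i_*F(1) \to F(1) \to F[2]$, and apply $\bL_{i^*\cA}$. For $F \in \cB$, adjunction gives $i_*F(1) \in \langle \cR, \cA \rangle$. So we obtain a triangle
\[
i^*\bL_\cA(i_*F(1)) \to \sO F[2] \to F[2].
\]
Since the $Q_{\alpha,j}$ are orthogonal, $\bL_\cA(i_*F(1)) = \bigoplus \RHom(i_*F(1),Q_{\alpha,j})^* \otimes Q_{\alpha,j}$. Finally, Grothendieck duality gives $\RHom(i_*F(1),Q_{\alpha,j}) = \RHom(F,S_{\alpha,j})[-1]$.
\end{proof}

By \eqref{eqn:tube}, the objects $S_{\alpha,1}, \dots, S_{\alpha,r_\alpha-1}$, taken over all $\alpha$, form an exceptional collection. Let $\cE$ be the category it generates, and put
\[
\cK = \cB \cap \cE^\perp, \qquad P_\alpha = \bL_\cE S_{\alpha,0}.
\]
Thus $\cK$ is the orthogonal in $\Db(X)$ of an exceptional collection of length $N$.

\begin{proposition} \label{prop:conditions}
The category $\cK$ and the objects $P_\alpha$ satisfy {\rm (i)} and {\rm (ii)}. For $F \in \cK$, the cone of $\sigma_F$ has class
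\[
\sum_\alpha (m/r_\alpha - 1)\,\chi(F,P_\alpha)\,[P_\alpha] \in K_0(\cT).
\]
\end{proposition}

\begin{proof}
Mutating one object at a time, we see that $P_\alpha$ is an iterated extension of the $S_{\alpha,j}$, each occurring once, with $S_{\alpha,0}$ as the first subobject. We have $\RHom(P_\alpha,P_\beta) = \RHom(S_{\alpha,0},P_\beta)$. By \eqref{eqn:tube}, this vanishes for $\alpha \ne \beta$. For $\alpha = \beta$ there is one contribution in degree $0$ and one in degree $1$. The first survives since there are no negative $\Ext$ groups, and hence so does the second. This proves (i).

Define $\sigma$ by applying $\bL_\cE$ to the composite $\sO^{m-1} \to \cdots \to \sO \to \id$. Its source is $\bL_\cE\sS_\cB^{-1}[1] = \sS_\cK^{-1}[1]$. By Lemma~\ref{lem:rotation}, the cone of $\sigma_F$ is an iterated extension of the objects
\[
\RHom(\sO^nF,S_{\alpha,0})^* \otimes P_\alpha = \RHom(F,S_{\alpha,-n})^* \otimes P_\alpha, \qquad 0 \le n \le m-2.
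\]
Here we used that $\sO$ is an autoequivalence of $\cB$, as one of its powers is. This proves (ii).

Since $r_\alpha$ divides $m$, we have $\sS_\cB^{-1}S_{\alpha,j} = S_{\alpha,j-1}[-1]$. As $F \in \cE^\perp$, Serre duality shows that $\RHom(F,S_{\alpha,j}) = 0$ unless $j = 1$ in $\bZ/r_\alpha$. Hence $\chi(F,S_{\alpha,1}) = \chi(F,P_\alpha)$. Exactly $m/r_\alpha - 1$ of the above values of $n$ satisfy $-n \equiv 1 \pmod{r_\alpha}$, which gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The cohomology $H^*(Y,\bQ)$ is spanned by Chern characters, because $Y$ has a full exceptional collection. By the Lefschetz theorems, the same is true of the even cohomology of $X$. The odd cohomology of $X$ is $H = H^{2m-1}(X,\bQ)$, and all of it is vanishing cohomology. Its monodromy group is Zariski dense in the symplectic group \cite[Th\'eor\`eme 4.4.1]{weil2}. For very general $X$, a subgroup of finite index lies in the Mumford--Tate group \cite[Proposition 7.5]{delignek3}, so $H$ has no nonzero proper Hodge substructure.

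By Propositions~\ref{prop:conditions} and \ref{prop:curve}(c) and by (H3), there is a nonzero morphism of Hodge structures from $H(m-1)$ to the first cohomology of a curve. For very general $X$ it is injective, so $\HH_i(X) = 0$ for $i \ge 2$. Hodge numbers are constant in smooth families, so this vanishing holds for every smooth $X$. Hence $\cK$ satisfies (iii), and Theorem~\ref{thm:recognition} gives $\cK \simeq \Db(C) \times \cK'$.

Apply Proposition~\ref{prop:conditions} with $F = \cO_C$. It shows that the $1$-form $\sigma$ has divisor $\sum (m/r_\alpha - 1)p_\alpha$. Write the degree of this divisor as $2g-2$, and note that $g$ does not depend on $X$. If $C$ has $s$ components, then their genera add up to $g + s - 1$. Also $\HH_1(\cK') = \HH^0(\cK')$ by (H2). Therefore
\begin{equation} \label{eqn:count}
h^{m,m-1}(X) = g + (s-1) + \dim \HH^0(\cK').
\end{equation}
Each component of $C$ has nonzero $\HH_1$, and so does $\cK'$ unless it is zero. The projections onto these factors of $\cK$ induce nonzero orthogonal idempotents of the Hodge structure $H$. For very general $X$ there can only be one, so $h^{m,m-1} = g$. Now \eqref{eqn:count} forces $s = 1$ and $\cK' = 0$ for every smooth $X$. This proves the decomposition and (a).

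The even cohomology of $X$ has dimension $N+2$. By the Lefschetz theorems, this number also equals $m\ell + \sum r_\alpha - b_{2m}(Y)$, which gives (b).

For (c), the Lefschetz theorem shows that $H^*(X,\bZ)$ is torsion-free. The odd topological K-group of $X$, with its Hodge structure and Euler form, is then $H^{2m-1}(X,\bZ)$ with its intersection form, up to twist and sign. The same holds for $C$. This K-group is additive in semiorthogonal decompositions and vanishes on exceptional objects \cite[\S 5]{perry}, so (c) follows. \qed

\begin{remark}
Let $Y$ be a $4$-dimensional quadric, polarized by twice the hyperplane class. Then $m = \ell = 2$, and $\cR$ is generated by the two spinor bundles. We get $k = 2$ and $g = 2$, and recover the decomposition of \cite{bo} for a threefold intersection of two quadrics.
\end{remark}

\section{Grassmannians and Vinberg representations} \label{sec:examples}

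We write $\IGr(3,8)$ for the Grassmannian of isotropic $3$-planes in a symplectic $\bC^8$, and $\mathbf{CG} \subset \Gr(3,7)$ for the Cayley Grassmannian \cite{manivel}.

\begin{theorem} \label{thm:examples}
Let $Y$ be one of the varieties in Table~\ref{tab:examples}, in its Pl\"ucker embedding. The derived category of every smooth hyperplane section of $Y$ has a semiorthogonal decomposition into $N$ exceptional objects and the derived category of a smooth connected curve of genus $g$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c|c|c|c}
$Y$ & $m$ & $\ell$ & $\sum r_\alpha$ & $b_{2m}(Y)$ & $(r_\alpha)$ & $g$ & $N$\\ \hline
$\Gr(3,9)$ & 9 & 9 & 3 & 8 & $(3)$ & 2 & 74\\
$\Gr(4,8)$ & 8 & 8 & 6 & 8 & $(4,2)$ & 3 & 60\\
$\LG(4,8)$ & 5 & 3 & 1 & 2 & $(1)$ & 3 & 12\\
$\IGr(3,8)$ & 6 & 5 & 2 & 4 & $(2)$ & 2 & 26\\
$\mathbf{CG}$ & 4 & 3 & 3 & 3 & $(2,1)$ & 3 & 10
\end{tabular}
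\caption{Five varieties satisfying $(\star)$.} \label{tab:examples}
\end{table}

\begin{proof}
Condition $(\star)$, with the listed values of $\ell$ and $\sum r_\alpha$, is proved in \cite{ks} for $\Gr(3,9)$, in \cite{ps} for $\LG(4,8)$, in \cite{gusevaigr} for $\IGr(3,8)$, and in \cite{gusevacg} for $\mathbf{CG}$. For $\Gr(4,8)$ it is Proposition~\ref{prop:gr48} below. Now apply Theorem~\ref{thm:main}. Part (b) gives $k$, which determines the $r_\alpha$ because they divide $m$. Part (a) then gives $g$.
\end{proof}

\subsection{The residual category of $\Gr(4,8)$}

Let $\mathcal{U}$ be the tautological subbundle on $\Gr(4,8)$. For a set of integers $I = \{i_1 < \dots < i_4\}$ with $i_4 - i_1 \le 7$, put
\[
E_I = \Sigma^{(i_4-3,\, i_3-2,\, i_2-1,\, i_1)}\mathcal{U}^*.
\]
Twisting by $\cO(1)$ translates $I$ by $1$. The {\bf type} of $I$ is the word formed by its three consecutive differences. We use three known results.
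\begin{compactitem}
\item The $E_I$ with $I \subset [0,7]$ generate the derived category \cite{kapranov}.
\item If $J$ is a $3$-element subset of $[h+1,h+7]$, there is an exact staircase complex whose six terms are, in order, sums of copies of $E_{J \cup \{j\}}$ for $j \in [h,h+8] \setminus J$. The two end terms have multiplicity one \cite{fonarev}.
\item Let $\cA$ be generated by the $E_I$ with $i_1 = 0$ of types $111$, $112$, $121$, $211$, $113$, $122$, $212$, $221$. Let $M$ and $M'$ be the bundles with $i_1 = 0$ of types $131$ and $222$. The generators of $\cA, \dots, \cA(7)$, together with $M, \dots, M(3)$ and $M', M'(1)$, form a Lefschetz exceptional collection \cite{fonarev}.
\end{compactitem}
We call these ten types {\bf basic}.

\begin{proposition} \label{prop:gr48}
This collection is full, and its residual category is generated by six completely orthogonal exceptional objects.
\end{proposition}

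\begin{proof}
Write $\cA_{[a,b]}$ for the category generated by $\cA(a), \dots, \cA(b)$. Each $E_I$ is an end term of two staircase complexes, in which $J$ is $I$ without its smallest or without its largest element. We call them the right and left staircases of $I$. For $i_1 = h$, the other terms have the following types.
\begin{center}
\begin{tabular}{c|c|l|l}
Type & Staircase & Other terms & Consequence\\ \hline
$311$ & right & $211, 111, 111, 112, 113$ & $E_I \in \cA_{[h+1,h+3]}$\\
$312$ & right & $212, 112, 111, 121, 122$ & $E_I \in \cA_{[h+1,h+3]}$\\
$213$ & left & $221, 121, 111, 211, 212$ & $E_I \in \cA_{[h-2,h]}$\\
$313$ & left & $131, 121, 211, 311, 312$ & $E_I \cong M(h-1)[4]$ modulo $\cA_{[h,h+3]}$\\
$313$ & right & $213, 113, 112, 121, 131$ & $M(h+3) \cong E_I[4]$ modulo $\cA_{[h-1,h+3]}$\\
$222$ & right & $122, 112, 211, 221, 222$ & $M'(h+2) \cong M'(h)[4]$ modulo $\cA_{[h+1,h+2]}$
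\end{tabular}
\end{center}
In particular, $M(h+4) \cong M(h)[8]$ modulo $\cA_{[h,h+4]}$. So the category $\cY$ generated by the collection contains every $E_I$ of basic type with $0 \le i_1 \le 7$.

To {\bf rotate} $I$ is to replace $i_1$ by $i_1+8$. Every $I$ becomes basic after at most three rotations. Let $s(I) \in I$ be the smallest element of the first basic set obtained in this way. In the cyclic order modulo $8$, the gap of $I$ preceding $s(I)$ is a largest one. We claim that $E_I \in \cY$ whenever $i_1 \ge 0$ and $s(I) \le 7$. This covers all $I \subset [0,7]$, so it proves fullness.

We use descending induction on the sum of the elements of $I$. The basic types are done. The table settles type $311$, and type $313$ with $i_1 \ge 1$, since $s(I) = i_1+3$ for these types. For type $313$ with $i_1 = 0$, the other sets in the right staircase are basic except for $\{1,3,4,7\}$, to which induction applies.

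For every remaining type, $s(I) > i_1$ and all gaps between $s(I)$ and $i_1+8$ are at most $2$. Indeed, the only remaining types with two cyclic gaps exceeding $2$ are $133$ and $331$, where both of these gaps precede $s(I)$. Let $I'$ be another set in the right staircase of $I$. It contains $s(I)$, and its gaps between $s(I)$ and its largest element are at most $2$. If $s(I') > s(I)$, then a largest gap of $I'$ is at most $2$. So $I'$ has type $222$ and $s(I')$ is its smallest element, a contradiction. Hence $s(I') \le s(I)$, and induction applies to $I'$. This proves the claim.

For orthogonality we use periodicity, in the manner of \cite{bks}. Let $\pi$ be the left mutation through $\cA_{[0,7]}$. The objects $\pi M(h)$ for $0 \le h \le 3$ and $\pi M'(h)$ for $0 \le h \le 1$, suitably ordered, form a full exceptional collection in $\cR$. For $0 \le h \le 6$ we have $M(h) \in \cA(7)^\perp$, so $\tau\pi M(h) = \pi M(h+1)$, and likewise for $M'$. Therefore $\tau^4\pi M = \pi M[8]$ and $\tau^2\pi M' = \pi M'[4]$. It follows that $\sS_\cR^{-1} = \tau^8[-16]$ fixes each of the six objects. For any two of them, $\RHom(Q,Q')$ is then dual to $\RHom(Q',Q)$. One of these vanishes, so both do.
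\end{proof}

\subsection{Identifying the curves}

Let $Y$ be $\Gr(3,9)$, $\Gr(4,8)$ or $\LG(4,8)$, with the action of $G = \mathbf{SL}_9$, $\mathbf{SL}_8$ or $\mathbf{Sp}_8$. Then $V = H^0(Y,\cO(1))$ is the piece $\fg_1$ of a cyclic grading of $\mathfrak{e}_8$, $\mathfrak{e}_7$ or $\mathfrak{e}_6$. We recall the following from \cite{rs,rt} in the first case and from \cite{thorne} in the other two.

The quotient $V/\!/G$ is the base of the semiuniversal deformation of the plane curve singularity $y^2 = x^5$, $y^3 = x^3y$ or $y^3 = x^4$, of type $\Gamma = \mathrm{A}_4$, $\mathrm{E}_7$ or $\mathrm{E}_6$. The set $V^\circ$ of regular semisimple vectors is the preimage of the complement of the discriminant. Over this complement it is a fiber bundle whose fibers are $G$-orbits with finite stabilizers. For $v \in V^\circ$, let $C_v$ be the smooth completion of the corresponding affine curve. In the first case, the singular locus of the Coble cubic of $v$ is a torsor under $\Jac(C_v)$.

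The fundamental group of the discriminant complement is the Artin group of $\Gamma$. Its standard generators are meridians. They act on $H^1(C_v,\bZ)$ by transvections in vanishing cycles which span the lattice and have intersection graph $\Gamma$ \cite[Part I]{agv}.

\begin{theorem} \label{thm:vinberg}
The hyperplane section $X_v \subset Y$ is smooth if and only if $v \in V^\circ$. In that case the curve of Theorem~\ref{thm:examples} is isomorphic to $C_v$.
\end{theorem}

\begin{proof}
The cone over $Y$ is the closure of the highest weight orbit in $\fg_{-1} = V^*$. Its tangent space at $n \ne 0$ is $[\fg_0,n]$, and $v$ vanishes on this space exactly when $[v,n] = 0$. Since $n$ is nilpotent, this cannot happen for $v \in V^\circ$. So the cone over the dual variety of $Y$ lies in $V \setminus V^\circ$. The discriminant is irreducible in $\bC[V]^G$, and it remains irreducible in $\bC[V]$ because $G$ is connected and semisimple. The dual variety is a hypersurface, since the vanishing cohomology is nonzero. This proves the first assertion.

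Let $\Lambda = H^{2m-1}(X_v,\bZ)$. It is a unimodular lattice of rank $2g \ge 4$. It is spanned by vanishing cycles, which are conjugate up to sign under $\pi_1(V^\circ)$. This group surjects onto the Artin group with finite kernel. Since the monodromy is Zariski dense in the symplectic group, the kernel acts on $\Lambda$ by $\pm 1$.

The discriminant is reduced in $\bC[V]$, so meridians map to meridians. Hence each standard generator lifts to a meridian, which acts on $\Lambda$ by the transvection $t_i$ in a vanishing cycle $\delta_i$. The $t_i$ satisfy the Artin relations up to sign. They satisfy them exactly, because any two of them fix a common nonzero vector. They generate the monodromy up to sign, so the $\delta_i$ span $\Lambda$.

For nonadjacent vertices of $\Gamma$, the relation gives $\langle \delta_i,\delta_j \rangle = 0$. For adjacent vertices, it gives $\langle \delta_i,\delta_j \rangle = \pm 1$ or $t_i = t_j$. In the latter case the relations force all the $t_i$ to be equal, since $\Gamma$ is a tree, and this contradicts the rank of $\Lambda$. So $\Lambda$ is the quotient by its radical of the skew-symmetric lattice with graph $\Gamma$. The same description applies to $H^1(C_v,\bZ)$. Thus the two local systems become isomorphic on a cover of $V^\circ$ of degree at most $2$, compatibly with their forms up to sign.

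Both are absolutely irreducible there, so the flat homomorphisms between them form a space of dimension $1$. By the theorem of the fixed part \cite[\S 4.1]{hodge2}, our isomorphism respects the Hodge structures up to twist. Hence the intermediate Jacobian of $X_v$ is $\Jac(C_v)$ as a principally polarized Abelian variety. We conclude by Theorem~\ref{thm:main}(c) and the Torelli theorem.
\end{proof}

\begin{remark}
The spinor variety of $\mathbf{Spin}_{16}$ has dimension $28$ and index $14$, and it also comes from a Vinberg representation. Theorem~\ref{thm:main} applies to it if it satisfies $(\star)$, as the conjecture of \cite{ks} suggests. We have not verified this. We have also not treated singular hyperplane sections, which would be needed to describe the homological projective duals of the varieties in Table~\ref{tab:examples}.
\end{remark}

\end{document}
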